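\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=16.5cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\su}{\mathsf u}
\newcommand{\nz}{\mathrm{nz}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
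\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sh}{\sharp}

\title[Sharp threshold with transport noise]{The sharp stability threshold of stratified Couette flow with transport noise in the 3D Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Sobolev stability threshold of stratified Couette flow on $\T\times\R\times\T$ under an affine transport noise of amplitude $\rho$. For Richardson number above $1/4$ and every $0\le\rho\le1$, perturbations of size $c(\nu+\rho\sqrt\nu)$ are stable with high probability and keep the linear damping rates. An explicit family shows that the Sobolev bound in the moving frame fails above this size. The best previous size was $\nu^{5/6}$, at $\rho\asymp\nu^{1/6}$. The threshold at that amplitude is $\nu^{2/3}$, and it reaches $\nu^{1/2}$ at $\rho=1$. The proof uses a normal form for vertical transport and a Fourier weight constructed from the Brownian path.
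\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
In this paper, we ask how large a perturbation stratified Couette flow can tolerate when the fluid is also advected by a random spanwise shear. The model was introduced by Zhang~\cite{Z}. The domain is $\Omega=\T_x\times\R_y\times\T_z$, the background velocity is $ye_x$, and the background buoyancy is $\beta^2y$. Viscosity and thermal diffusivity both equal $\nu$. Let $W$ be a Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions, and let $\mathcal P$ be the Leray projection. The perturbation $U=(u,\theta)$ solves
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
 \dd u+\mathcal P\big[y\partial_xu+u^2e_x+u\cdot\nabla u+\beta\theta e_y\big]\dd t
 +\rho\mathcal P(y\partial_zu)\circ\dd W_t&=\nu\Delta u\,\dd t,\\
 \dd\theta+\big[y\partial_x\theta+u\cdot\nabla\theta-\beta u^2\big]\dd t
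 +\rho y\partial_z\theta\circ\dd W_t&=\nu\Delta\theta\,\dd t,\\
 \nabla\cdot u=0,\qquad U|_{t=0}&=U_{\rm in}.
\end{aligned}\right.
\end{equation}
Put
\[
 \lambda=\nu^{1/3},\qquad \mu=\nu+\rho\sqrt\nu .
\]
In the linearized problem, the modes that depend on $x$ dissipate at a rate at least of order $\lambda$. The $x$-independent modes that depend on $z$ dissipate at a rate at least of order $\mu$. The remaining modes solve the heat equation.

For $\rho^2\le c\nu^{1/3}$, Zhang proved nonlinear stability at size $\min\{\nu^{5/6},\sqrt{\nu\mu}\}$. We show that the threshold is the linear rate $\mu$ itself, for all $0\le\rho\le1$ and with no logarithmic loss.

\subsection{Related literature}\leavevmode\par
\texttt{(I) Mixing and stratified Couette flow.}
For the three-dimensional Navier--Stokes equations, Bedrossian et al.~\cite{BGM} obtained the Sobolev threshold $\nu^{3/2}$, which Wei and Zhang~\cite{WZ} raised to $\nu$. With stable stratification, Bianchini et al.~\cite{BCD} proved linear damping in two dimensions by a symmetrization. The two-dimensional nonlinear threshold $\nu^{1/2}$ of Zhai and Zhao~\cite{ZZ} was improved to $\nu^{1/3}$, see Ren and Wei~\cite{RW}. Coti Zelati and Del Zotto~\cite{CD} showed that buoyancy suppresses lift-up in three dimensions.

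\texttt{(II) Deterministic thresholds in three dimensions.}
On $\Omega$, Coti Zelati et al.~\cite{CDW} proved stability at size $\nu^{11/12}$ for fixed $\beta>1/2$ and localized data with vanishing double means. Their nonzero-mode estimates allow size $\nu^{5/6}$. They remark that some condition on the means is needed to pass $\nu$. On $\T\times\R^2$, Chen and Zhang~\cite{ChZ} reach $\nu^{2/3}|\log\nu|^{-2-}$ for localized data and all $\beta>0$. They recover the full linear damping rates at size $\nu^{3/4+}$ when $\beta>1/2$. Both works rely on dispersive decay of the zero modes, which we do not use.

\texttt{(III) Transport noise.}
Coti Zelati et al.~\cite{CHV} found sharp dissipation rates for scalars in stochastic shears. Arbon and Bedrossian~\cite{AB} studied two-dimensional Couette flow with additive noise. The closest work is~\cite{Z}. We take from it the polarization of the unknowns and the use of a Poisson corrector along the random frequency characteristics.

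\subsection{Main result}
Write $F_0$ for the $x$ average of a field and $F_{00}$ for its $x,z$ average. The fast part is $F_\nz=F-F_0$, and the simple-zero part is $\widetilde F_0=F_0-F_{00}$. As in~\cite{Z}, stability is measured in the frame of the two shears:
\begin{gather*}
 F^\sh(t,X,Y,Z)=F(t,X+tY,Y,Z+\rho YW_t),\qquad
 \nabla_t=(\partial_X,\partial_Y-t\partial_X-\rho W_t\partial_Z,\partial_Z),\\
 \|F\|_{\mathcal E^s}=\sup_{t\ge0}\|F^\sh\|_{H^s}+\sqrt\nu\,\|\nabla_tF^\sh\|_{L^2_tH^s}.
\end{gather*}
For a frequency $\xi=(k,\eta,\ell)$ of this frame, put
\[
 h=(k^2+\ell^2)^{1/2},\quad n=\eta-kt-\rho\ell W_t,\quad \xi(t)=(k,n,\ell),\quad r=|\xi(t)|.
\]
For $h>0$ we define amplitudes $v,w,p$ by
\begin{equation}\label{eq:pol}
 \widehat{u^\sh}=ve_g+we_v,\quad e_g=\frac{(-kn,h^2,-\ell n)}{hr},\quad
 e_v=\frac{(\ell,0,-k)}h,\quad p=w+\frac{\ell}{\beta h}\theta .
\end{equation}
In Fourier formulas, $\theta$ stands for $\widehat{\theta^\sh}$. Solutions are understood as in Proposition~\ref{prop:local}.

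\begin{theorem}\label{thm:main}
Fix $\beta>1/2$. There is $s_0=s_0(\beta)$ with the following property. Given $s\ge3$ and $\zeta\in(0,1)$, there are $b,c,C>0$ depending only on $s,\beta,\zeta$ such that, for all $0<\nu\le1$ and $0\le\rho\le1$, there is an event of probability at least $1-\zeta$ on which every datum with $\nabla\cdot u_{\rm in}=0$ and
\begin{equation}\label{eq:small}
 \eps_0:=\|U_{{\rm in},0}\|_{H^{s+s_0}}\le c\mu,\qquad
 \alpha:=\|U_{{\rm in},\nz}\|_{H^{s+s_0}}\le c(\mu+\nu^{2/3})
\end{equation}
has a global solution. With $\delta_1=\alpha^2/\lambda$ and $\delta=\eps_0+\delta_1$, this solution has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textup{\texttt{Energy bounds and enhanced dissipation.}}
\begin{gather*}
 \|e^{b\lambda t}U_\nz\|_{\mathcal E^s}\le C\alpha,\qquad
 \|e^{b\mu t}\widetilde U_0\|_{\mathcal E^s}+\|U_{00}\|_{\mathcal E^s}\le C\delta,\\
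 \|U_{00}-e^{\nu t\partial_{yy}}U_{{\rm in},00}\|_{\mathcal E^s}\le C(\delta_1+\delta^2/\mu).
\end{gather*}
\item \textup{\texttt{Physical damping and strong convergence.}} For all $t\ge0$,
\[
 \av t^{3/2}\|u^2_\nz(t)\|_{L^2}+\av t^{1/2}\|\theta_\nz(t)\|_{L^2}\le C\alpha e^{-b\lambda t}.
\]
Both $U^\sh(t)$ and $U(t)$ tend to zero in $H^s$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

In the noise range of~\cite{Z}, the size $\mu$ is reached with no additional regularity.

\begin{theorem}\label{thm:low}
Fix $\beta>1/2$, $s\ge3$ and $\zeta\in(0,1)$. There are $c_\beta>0$ and $b,c,C>0$, the last three depending only on $s,\beta,\zeta$, such that the following holds for $0<\nu\le1$ and $\rho^2\le c_\beta\lambda$. Let $U_{\rm in}\in H^s$ be deterministic with $\nabla\cdot u_{\rm in}=0$, and set
\[
 \eps_0=\|U_{{\rm in},0}\|_{H^s},\quad
 \alpha^2=\sum_{k\ne0,\ell}\int_\R\av\xi^{2s}\big[r(|v|^2+|\theta|^2)+|p|^2\big]_{t=0}\dd\eta,\quad
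 \delta_1=\frac{\alpha^2}{\nu^{2/3}}.
\]
If $\delta:=\eps_0+\delta_1\le c\mu$, then with probability at least $1-\zeta$ the solution is global and satisfies \textup{(i)} and \textup{(ii)}.
\end{theorem}

The size $\mu$ cannot be increased in either theorem, however smooth the data are.

\begin{theorem}\label{thm:sharp}
There are $\varphi_1,\varphi_3\in C_c^\infty(\R)$ and $c>0$ such that, for all $0<\nu\le1$, $\rho\ge0$, $\zeta\in(0,1)$ and $\eps\ge\mu$, the datum
\[
 u_{\rm in}=\eps\,(\varphi_1(y)\cos z,\,0,\,\varphi_3(y)),\qquad\theta_{\rm in}=0
\]
has a global solution satisfying
\[
 \Prob\Big(\sup_{t\ge0}\|\widetilde u_0^\sh(t)\|_{H^1}\ge c\,\eps\,(\zeta\eps/\mu)^{1/3}\Big)\ge1-\zeta .
\]
\end{theorem}

\begin{remark}
The table compares admissible orders. Here $a>0$ is small and fixed.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
&\multicolumn{2}{c}{Common size}&\multicolumn{2}{c}{Fast size $\alpha$}\\
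Noise amplitude&\cite{Z}&Here (sharp)&\cite{Z}&Theorem~\ref{thm:main}\\
\midrule
$\rho=0$&$\nu$&$\nu$&$\nu^{5/6}$&$\nu^{2/3}$\\
$\rho=\nu^{1/4}$&$\nu^{7/8}$&$\nu^{3/4}$&$\nu^{37/48}$&$\nu^{2/3}$\\
$\rho=a\nu^{1/6}$&$\nu^{5/6}$&$\nu^{2/3}$&$\nu^{3/4}$&$\nu^{2/3}$\\
$\rho=\nu^q$, $0\le q<1/6$&--&$\nu^{1/2+q}$&--&$\nu^{1/2+q}$\\
\bottomrule
\end{tabular}
\end{center}
Theorem~\ref{thm:low} has the data class and the quantity $\delta$ of \cite[Theorem~1.1]{Z}, where the conditions are $\alpha\lesssim\nu^{3/4}$ and $\delta\lesssim\min\{\nu^{5/6},\sqrt{\nu\mu}\}$. That theorem also propagates the weight $r$ in the wave energy. We propagate a smaller weight, which suffices for (ii).

The event in Theorem~\ref{thm:main} does not depend on the datum. At $\rho=0$ the theorem gives the full damping rates at size $\nu^{2/3}$ for data with zero streamwise average.
\end{remark}

\begin{remark}
Sharpness refers to the Sobolev bound (i) for general data. Theorem~\ref{thm:sharp} does not assert a transition away from Couette flow. Its example has a nonzero double mean, and special data can do better, as~\cite{CDW} shows for $\rho=0$. We do not know whether the bound on $\alpha$ alone in \eqref{eq:small} is optimal. The number $s_0$ is not optimized.
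\end{remark}

\subsection{Difficulties and main ideas of the proof}
The threshold $\mu$ leaves no room in the estimates. The proof has four steps.

\texttt{Step 1 (Horizontal transport).}
Every mode dissipates at a rate $d\gtrsim\mu h$, so a horizontal derivative costs $\mu^{-1}$. The waves need a weight $M$ for their transient growth. We choose it so that $\mu hM\lesssim d$ still holds. Like the multipliers of~\cite{BGM}, it is cut off at the dissipation scale.

\texttt{Step 2 (Vertical transport).}
The term $u^2\partial_yU$ is too large to be estimated directly. To leading order $u^2=\partial_t\theta/\beta$, which allows a normal form in the sense of Shatah~\cite{Sh}. Chen and Zhang~\cite{ChZ} use this substitution for one zero-mode interaction. We apply it to all modes and carry it to second order. The result is a frequency-localized expansion of isopycnal coordinates; see~\cite{BCSW} for a recent use of those coordinates in stability theory.

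\texttt{Step 3 (Random transient growth).}
For $\rho^2\gg\lambda$, the noise can hold a wave where the shear amplifies it. We then obtain only polynomial tails for the amplification, which is too little for a moment method. Instead, we weight each mode by the largest gain available along any future chain of interactions. A fractional moment, of the kind used for directed polymers~\cite{ED}, shows that this weight costs finitely many derivatives.

\texttt{Step 4 (Closing the estimates).}
We take time norms frequency by frequency, as in~\cite{CL}. The nonlinear bounds then reduce to Young's convolution inequality.

\subsection{Organization of the paper}
Section~\ref{sec:local} gives the pathwise formulation. Section~\ref{sec:linear} contains the linear estimates and the weights, and Section~\ref{sec:nf} contains the normal form. The three theorems are proved in Section~\ref{sec:stab}.

\section{Frequency characteristics and local solutions}\label{sec:local}

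Until Section~\ref{sec:sharp}, we assume $0<\nu\le1$, $0\le\rho\le1$ and $\beta>1/2$. Implicit constants never depend on $\nu$, $\rho$, time or frequency. The Fourier transform is normalized so that products become convolutions. Integrals in $\xi$ include the sums over $k,\ell$, and a subscript $i$ means evaluation at $\xi_i$.

For $h=0$, set $e_g=e_z$ and $e_v=e_x$. Let $E(v,w,\theta)=(ve_g+we_v,\theta)$. Then
\[
 E^*E=I,\qquad EE^*=\Pi,\qquad E^*\partial_nE=0,\qquad|\partial_nE|\le h/r^2,
\]
where $\Pi$ is the Leray symbol at $\xi(t)$, extended by the identity on $\theta$. Put $f=(v,w,\theta)=E^*\widehat{U^\sh}$, and let $\su=(h/r)v$ be the Fourier transform of $(u^2)^\sh$.

Since $E^*\partial_nE=0$, the two projected shears act on the amplitudes as translations in the vertical frequency. The moving frame removes them, and \eqref{eq:model} becomes, as in \cite[Sections~2 and~3.1]{Z},
\begin{equation}\label{eq:amp}
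\begin{gathered}
 \partial_tf=(L-\nu r^2)f+E^*\cN,\qquad
 \cN=-i\int_{\xi_1+\xi_2=\xi}\big(\widehat{u^\sh}(\xi_1)\cdot\xi_2(t)\big)E_2f_2,\\
 Lf=\Big(\frac{kn}{r^2}v-\frac{\beta h}r\theta,\ -\frac\ell rv,\ \frac{\beta h}rv\Big).
\end{gathered}
\end{equation}
By incompressibility, $\xi_2(t)$ may be replaced by $\xi(t)$ in $\cN$. Hence
\begin{equation}\label{eq:crude}
 |L|\lesssim h/r,\qquad|\cN|\le r\,(|f|*|f|).
\end{equation}

\begin{proposition}\label{prop:local}
Let $s\ge3$. For every continuous path $W$ and every datum in $H^s$, equation \eqref{eq:amp} has a unique maximal solution in $C([0,\tau_*);H^s)\cap L^2_{\rm loc}H^{s+1}$. It is adapted if the datum is deterministic. If $\tau_*<\infty$, then $\|f(t)\|_{L^1_\xi}$ is unbounded. For $T<\tau_*$,
\begin{equation}\label{eq:finite}
 \av\xi^s\Big(\sup_{t\le T}|f|+\int_0^T\nu r^2|f|\,\dd t\Big)\in L^2_\xi .
\end{equation}
\end{proposition}

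\begin{proof}
On a bounded interval $r$ is comparable to $|\xi|$. By \eqref{eq:crude}, the $H^{s-1}$ norm of the nonlinearity is at most $C_T\|f\|_{L^1_\xi}\|f\|_{H^s}$. The heat factor regains the derivative at the integrable cost $C(t-t')^{-1/2}$. Picard iteration gives the solution, and the singular Gronwall inequality gives the continuation criterion. The energy estimate gives $f\in L^2H^{s+1}$, so that $\cN\in L^2H^s$. Duhamel's formula at fixed $\xi$ bounds the bracket in \eqref{eq:finite} by $C_T(|f(0)|+\int_0^T|\cN|\dd t)$.
\end{proof}

This is the strong solution constructed in \cite[Proposition~2.3]{Z}.

To avoid differentiating $W$, we freeze the frequencies on short intervals. Let $T_0=0$ and
\[
 T_{i+1}=(T_i+1)\wedge\inf\{t>T_i:\rho|W_t-W_{T_i}|=1\},\qquad N_t=\#\{i\ge1:T_i\le t\}.
\]
For $t\in[T_i,T_{i+1})$, a tilde on a symbol means evaluation at $\xi(T_i)$. Frozen frequencies add as the true ones do. Moreover,
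\begin{equation}\label{eq:freeze}
 |n-\tilde n|\le2h,\qquad r\asymp\tilde r,\qquad|E-\tilde E|\lesssim h/r,
\end{equation}
and the jumps of $\tilde n$ are at most $2h$.

We say that an adapted, right-continuous, nondecreasing process $\cA$ has \emph{bounded potential} if its jumps and the quantities $\E[\cA_\infty-\cA_\tau\mid\cF_\tau]$ are at most a constant $C_0$. Here and below, $\tau$ denotes an arbitrary finite stopping time.

\begin{lemma}\label{lem:pot}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\cA$ has bounded potential, then $\Prob(\cA_\infty-\cA_\tau>3C_0m\mid\cF_\tau)\le2^{-m}$ for all $m\in\mathbb N$.
\item If $k\ne0$, $V\ge0$ and $\|V\|_{L^1(\R)}\lesssim1$, then $\int_0^t|k|V(n)\,\dd t'$ has bounded potential. So does $\int_{(0,t]}|k|hr^{-2}\,\dd N$.
\item $\E[N_{\tau+T}-N_\tau\mid\cF_\tau]\lesssim1+T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the classical argument of Khasminskii. By Markov's inequality, $\cA$ gains more than $2C_0$ with conditional probability at most $1/2$. The overshoot is at most $C_0$, and we iterate.

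The Green function of a Brownian motion with drift $-k$ is at most $1/|k|$, which proves the first part of (b). Since $\rho\le1$, we have $\E[T_{i+1}-T_i\mid\cF_{T_i}]\gtrsim1$. Thus in expectation we may multiply each atom of $\dd N$ by $T_{i+1}-T_i\le1$. This proves (c). By \eqref{eq:freeze}, it also reduces the second part of (b) to the first, with $V=h/r^2$.
\end{proof}

\section{Linear enhanced dissipation}\label{sec:linear}

Let $\mathsf S_\xi(t,t')$ be the propagator of $L-\nu r^2$. We define
\begin{gather*}
 \mu_*=\mu+\nu^{2/3}\le3\sqrt\nu,\qquad d=\lambda|k|^{2/3}+\mu|\ell|+\nu h^2,\qquad\bar d=\min\{d,1\},\\
 \dd\fm_\xi=(\nu r^2+d)\,\dd t+\bar d\,\dd N,\qquad r_\nu=\min\{r,\nu^{-1/2}\}.
\end{gather*}
If $\xi$ is a sum of at most four frequencies $\xi_i$, then $d\lesssim\sum d_i$ and $\fm_\xi\lesssim\sum\fm_{\xi_i}$.

\subsection{A weight for the fast waves}
For $k=0$, let $M=1$. For $k\ne0$, let
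\begin{gather*}
 A=\Big(\frac{|k|}\nu\Big)^{1/3},\quad D=\frac{\rho^2\ell^2}{2|k|},\quad
 \hat h=\sqrt{h^2+D^2},\quad\hat r=\sqrt{r^2+D^2},\\
 M=1+\Big(\frac{\hat r}{\hat h}\Big)^{1/2}\Big(1+\frac{\hat r^2}{A^2}\Big)^{-3/4}.
\end{gather*}
The noise dominates the motion of $n$ on scales below $D$, and viscosity dominates on scales above $A$. Define
\[
 |f|_t=M(|v|^2+|\theta|^2)^{1/2}+|p|\quad(h>0),\qquad|f|_t=|f|\quad(h=0).
\]
Then $|f|\lesssim|f|_t\lesssim M|f|$. We write $\|\mathsf S(t,t')\|$ for the operator norm from $|\cdot|_{t'}$ to $|\cdot|_t$.

\begin{lemma}\label{lem:M}
For $k\ne0$,
\begin{equation}\label{eq:key}
 \mu_*hM\lesssim d,\qquad r_\nu M\le2\nu^{-1/2}.
\end{equation}
Moreover, with $V=\hat h^{1/2}\hat r^{-3/2}+A/(A^2+\hat r^2)$, we have $\|V\|_{L^1(\dd n)}\lesssim1$ and
\begin{equation}\label{eq:drift}
 \frac{kn}{2\hat r^2}-k\,\partial_n\log M\le\frac{\nu n^2}{32}+C|k|V,\qquad
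 |\partial_n^m\log M|\lesssim\hat r^{-m}\quad(m=1,2).
\end{equation}
The bounds on $V$ and \eqref{eq:drift} also hold if $D$ is replaced by $0$.
\end{lemma}

\begin{proof}
We have $M\le1+(A/\hat h)^{1/2}$. Since $\rho h\hat h^{-1/2}\le|k|h^{-1/2}+\rho|\ell|\hat h^{-1/2}\le3|k|^{1/2}$,
\[
 \rho\sqrt\nu\,h(A/\hat h)^{1/2}\le3(\nu|k|A)^{1/2}=3\lambda|k|^{2/3}.
\]
Next, $(\nu|k|h)^{1/2}=(\nu h^2)^{1/4}(\lambda|k|^{2/3})^{3/4}\le d$. This controls both $\sqrt\nu|k|$ and $\nu^{2/3}(hA)^{1/2}$. Together with $\nu^{2/3}h\le\lambda+\nu h^2$, we obtain the first bound in \eqref{eq:key}. The second follows from $r(M-1)\le A^{3/2}\hat h^{-1/2}\le\nu^{-1/2}$.

Differentiation gives the derivative bounds and the identity
\[
 \frac n{2\hat r^2}-\partial_n\log M=\frac n{2M\hat r^2}+\frac{3(M-1)}{2M}\,\frac n{A^2+\hat r^2}.
\]
For $|n|\ge4A$, the right side has modulus at most $2/|n|\le\nu n^2/(32|k|)$. For $|n|\le4A$ it is $O(V)$, because $M\gtrsim(\hat r/\hat h)^{1/2}$ when $\hat r\le A$. The integrability of $V$ follows from $\hat r^2=\hat h^2+n^2$.
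\end{proof}

\subsection{Transient growth}
For $h>0$, the linear equation gives $\dot p=-\nu r^2p$. For the wave components we use the symmetrizer of \cite{BCD,CD}. Let
\[
 e=|v|^2+|\theta|^2,\qquad x=\operatorname{Re}(v\bar\theta),\qquad\mathfrak c=\frac{kn}{2\beta hr}.
\]
Then $|\mathfrak c|\le1/(2\beta)<1$ and $|\partial_n\mathfrak c|\le|k|h/r^3$. For a constant $\mathfrak c_0$, direct computation gives
\begin{equation}\label{eq:sym}
 \frac{\dd}{\dd t}(e-2\mathfrak c_0x)=\Big(\frac{kn}{r^2}-2\nu r^2\Big)(e-2\mathfrak c_0x)
 +\frac{2\beta h}r(\mathfrak c-\mathfrak c_0)(|v|^2-|\theta|^2).
\end{equation}
Let $j(\xi)=(k,\lfloor\eta+\frac12\rfloor,\ell)\in\Z^3$. If $j=j(\xi)$ and $h>0$, then $\frac23r\le r_j\le\frac32r$ and $M_j\asymp M$.

\begin{proposition}\label{prop:growth}
There are processes $\cA_j$, $j\in\Z^3$, of uniformly bounded potential and vanishing for $k=0$, such that almost surely, for all $\xi$ and $t'\le t$, with $j=j(\xi)$,
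\[
 \|\mathsf S_\xi(t,t')\|\lesssim\exp\Big(\cA_j(t)-\cA_j(t')-\frac34\int_{t'}^t\nu r^2\Big).
\]
\end{proposition}

\begin{proof}
The passive component and the case $k=0$ are immediate. For $k\ne0$, take $\mathfrak c_0=\tilde{\mathfrak c}$ in \eqref{eq:sym}. Both $\mathfrak c-\tilde{\mathfrak c}$ and the jumps of $\tilde{\mathfrak c}$ are $O(|k|h/r^2)$. Replacing $\xi$ by $j$ in $kn/r^2$ makes an error of the same order. So the increment of $\log(M\sqrt e)$ over $[t',t]$ is at most
\begin{equation}\label{eq:incr}
 C+\big[\log M_j\big]_{t'}^t+\int_{t'}^t\frac{kn_j}{2r_j^2}
 +C\int_{(t',t]}\frac{|k|h}{r_j^2}(\dd t+\dd N)-\int_{t'}^t\nu r^2 .
\end{equation}
The second integral has bounded potential by Lemma~\ref{lem:pot}(b). We now work at $j$ and drop the subscript.

The generator of $n$ is $\mathcal L=-k\partial_n+|k|D\partial_n^2$. For $D>0$, define
\[
 \psi=\frac12\log\frac r{\hat r},\qquad
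 \Psi(n)=\int_0^\infty e^{-z}\psi\big(n+\operatorname{sgn}(k)Dz\big)\,\dd z,
\]
and let $\Psi=0$ if $D=0$. Integration by parts gives $\operatorname{sgn}(k)D\Psi'=\Psi-\psi$. Hence
\[
 \mathcal L\Psi=-k\psi'=\frac{kn}{2\hat r^2}-\frac{kn}{2r^2}.
\]
Since $|\psi|\le\frac14\log(1+D^2/n^2)$, we have $\|\psi\|_{L^1}+\|\psi\|_{L^2}^2\lesssim D$. It follows that $|\Psi|\lesssim1$ and $D\|\Psi'\|_{L^2}^2\lesssim1$. It\^o's formula for $\log M+\Psi$ yields
\[
 \big[\log M\big]_{t'}^t+\int_{t'}^t\frac{kn}{2r^2}
 =-\big[\Psi+\mathsf M\big]_{t'}^t+\int_{t'}^t\Big(\mathcal L\log M+\frac{kn}{2\hat r^2}\Big),
\]
where $\dd\mathsf M=\rho\ell\,\partial_n(\log M+\Psi)\,\dd W$. By \eqref{eq:drift} and $D/\hat r^2\le V$, the last integrand is at most $\nu r_j^2/32+C|k|V$. The first of these terms uses less than a quarter of the dissipation in \eqref{eq:incr}. The second has bounded potential.

It remains to bound the martingale. Its quadratic variation has density at most $C|k|(V+D\Psi'^2)$, and so has bounded potential. Let $\cA'$ count the successive times at which $\mathsf M$ has moved by $1$. Then $|\mathsf M_t-\mathsf M_{t'}|\le2+\cA'_t-\cA'_{t'}$, and by the It\^o isometry,
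\[
 \E[\cA'_\infty-\cA'_\tau\mid\cF_\tau]\le1+\E[\av{\mathsf M}_\infty-\av{\mathsf M}_\tau\mid\cF_\tau]\lesssim1.
\]
We let $\cA_j$ be the sum of the three nondecreasing processes just found.
\end{proof}

\subsection{Dissipation on time cells}
The next lemma extracts the rate $d$ from the two shears.

\begin{lemma}\label{lem:cells}
There is an absolute constant $c_1\in(0,\frac12]$ such that, for $h>0$, the process
\[
 \Xi_\xi(t)=2c_1(d\,t+\bar dN_t)-\frac19\int_0^t\nu r^2
\]
satisfies
\[
 \E\Big[\sup_{\tau\le t'\le\tau+1/d}\ \sup_{t\ge t'}e^{6(\Xi(t)-\Xi(t'))}\,\Big|\,\cF_\tau\Big]\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $T=1/d$ and $I_i=(\tau+iT,\tau+(i+1)T]$. Put $Y_i=\int_{I_i}\nu r^2$ and $Z_i=2+2\bar d\int_{I_i}\dd N$. Write $\E_i$ for expectation conditional on $\cF_{\tau+iT}$. By Lemma~\ref{lem:pot}(a),(c), $Z_i$ has a uniform conditional exponential tail. Thus $\E_ie^{12c_1Z_i}\le1+Cc_1$ for small $c_1$.

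Let $t_i$ be the midpoint of $I_i$. Conditionally, $\int_{I_i}(t-t_i)n\,\dd t$ is Gaussian with mean $-kT^3/12$ and variance $\rho^2\ell^2T^5/120$. By Cauchy--Schwarz, with conditional probability bounded below,
\[
 Y_i\gtrsim\nu k^2T^3+\nu\rho^2\ell^2T^2+\nu h^2T\gtrsim1 .
\]
The last step holds because one of $\lambda|k|^{2/3}$, $\rho\sqrt\nu|\ell|$, $\nu h^2$ is at least $d/4$. Hence $\E_ie^{-4Y_i/3}\le1-c$. For small $c_1$, Cauchy--Schwarz gives $\E_ie^{6c_1Z_i-2Y_i/3}\le1-c/4$.

For $t'\in\overline{I_0}$ and $t\in\overline{I_m}$ with $t\ge t'$, we have
\[
 \Xi(t)-\Xi(t')\le c_1\sum_{i=0}^mZ_i-\frac19\sum_{i=1}^{m-1}Y_i .
\]
We condition successively and sum the geometric series in $m$.
\end{proof}

\subsection{A pathwise weight}
For $j\in\Z^3$ with $h>0$, put $\hat S_j=\cA_j+\Xi_j$ and $S_j=\hat S_j-c_1d\,t$. For $h=0$, put $S_j=\hat S_j=0$. Since $r_j^2/9\le r^2/4$, Proposition~\ref{prop:growth} gives
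\begin{equation}\label{eq:prop}
 \|\mathsf S_\xi(t,t')\|\lesssim\exp\big(S_j(t)-S_j(t')-c_1\fm_\xi(t',t]\big),\qquad j=j(\xi).
\end{equation}
By Lemmas~\ref{lem:pot}(a) and~\ref{lem:cells}, there is $\gamma=\gamma(\beta)\in(0,1]$ such that, for $h>0$ and $x\ge0$,
\begin{equation}\label{eq:tail}
 \Prob\Big(\sup_{\tau\le t'\le\tau+1/d}\ \sup_{t\ge t'}\big(\hat S_j(t)-\hat S_j(t')\big)>x\,\Big|\,\cF_\tau\Big)\lesssim e^{-2\gamma x}.
\end{equation}
Set $\sigma=12/\gamma$. Let $\kappa_\xi$ equal $2\lambda$ if $k\ne0$, $\mu$ if $k=0\ne\ell$, and $0$ if $h=0$. Then $\kappa\le2d$ and $\kappa_{\xi_1+\xi_2}\le\max\{\kappa_1,\kappa_2\}$. For $b\in(0,c_1]$, the function
\[
 \Lambda_\xi(t)=\av\xi+e^{b\kappa_\xi t}
\]
is therefore subadditive in $\xi$.

\begin{proposition}\label{prop:weight}
There are a constant $C_*=C_*(\beta,b)$, a random variable $\mathcal K$ with $\E\mathcal K^\gamma\le2$, and random functions $\cV_j(t)\ge1$, $j\in\Z^3$, such that
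\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $e^{S_j}\cV_j$ is nonincreasing in $t$;
\item $\cV_{j+a}(t)\le C_*\Lambda_a(t)^\sigma\cV_j(t)$ for all $a\in\Z^3$;
\item $\cV_j(t)\le C_*\mathcal K\Lambda_j(t)^\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{chain} from $(j,t)$ consists of $m\ge0$, modes $j=j_0,\dots,j_m$, and times $t=t_0\le\dots\le t_{m+1}$. With $a_i=j_i-j_{i-1}$, its value is
\[
 \prod_{i=0}^me^{S_{j_i}(t_{i+1})-S_{j_i}(t_i)}\prod_{i=1}^m\frac1{C_*\Lambda_{a_i}(t_i)^\sigma}.
\]
Let $\cV_j(t)$ be the supremum of these values. The trivial chain gives $\cV_j\ge1$. Prefixing a wait gives (a), and prefixing a jump gives (b). Since $S_0=0$, part (c) follows once we show $\cV_0(0)\le\mathcal K$.

Consider a chain from $(0,0)$ with $m\ge1$, and let $d_i$ be the rate at $j_i$. Put $\varsigma_0=0$. For $i\ge1$, put
\[
 \varsigma_i=\frac{\lfloor d_it_i\rfloor}{d_i},\qquad
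 x_i=\big\lfloor\big(\hat S_{j_i}(t_{i+1})-\hat S_{j_i}(t_i)\big)_+\big\rfloor\qquad\text{if }d_i>0,
\]
and $\varsigma_i=\varsigma_{i-1}$, $x_i=0$ if $d_i=0$. We call $(a_i,\varsigma_i,x_i)_{1\le i\le m}$ the \emph{record} of the chain. There are countably many possible records. In all cases,
\[
 0\le\varsigma_i\le t_i,\qquad d_i(t_i-\varsigma_i)<1,\qquad d_i(\varsigma_{i-1}-\varsigma_i)<1 .
\]
We use $S=\hat S-c_1d\,t$ and $\Lambda_a^\sigma\ge\av a^{\sigma/2}e^{b\kappa_at}$. The value of the chain is then at most
\begin{equation}\label{eq:value}
 \prod_{i=1}^m\frac C{C_*}\,e^{x_i}\av{a_i}^{-\sigma/2}
 \exp\big(-b(d_{i-1}+\kappa_{a_i})(\varsigma_i-\varsigma_{i-1})_+\big).
\end{equation}

Fix a record. The times $t_i$ are not stopping times, so we compare them with the following greedy ones. Let $\tau_0=0$, and let $\tau_i=\tau_{i-1}$ if $x_i=0$. If $x_i\ge1$, put $\tau_i'=\tau_{i-1}\vee\varsigma_i$ and
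\[
 \tau_i=\inf\big\{t:\hat S_{j_i}(t)-\hat S_{j_i}(t')>x_i-1\text{ for some }t'\in[\tau_i',\tau_i'+1/d_i],\ t'\le t\big\}.
\]
If some chain has this record, then $\tau_i\le t_{i+1}$ for all $i$. Indeed, $\tau_{i-1}\le t_i$ implies $t_i\in[\tau_i',\tau_i'+1/d_i]$, and we may take $t'=t_i$. On the other hand, \eqref{eq:tail} applied at the successive times $\tau_i'$ gives
\[
 \Prob(\tau_m<\infty)\le\prod_{i=1}^mCe^{-2\gamma x_i}.
\]

Define $\mathcal K^\gamma$ as $1$ plus the sum, over all records, of $\mathbf 1_{\tau_m<\infty}$ times the $\gamma$th power of \eqref{eq:value}. Then $\cV_0(0)\le\mathcal K$. To estimate $\E\mathcal K^\gamma$, we sum over the entries of the record from $i=m$ down to $i=1$. The sum over $x_i$ is bounded. If $d_i>0$, the sum over $\varsigma_i$ is at most
\[
 3+\frac{d_i}{\gamma b(d_{i-1}+\kappa_{a_i})}\le C_b\av{a_i}^2,
\]
because $d_i\lesssim d_{i-1}+\kappa_{a_i}\av{a_i}^2$. If $d_i=0$, there is only one term. Each index $i$ thus contributes at most $C_bC_*^{-\gamma}\sum_{a\in\Z^3}\av a^{-4}$. We choose $C_*$ so that this is at most $1/2$, and sum over $m$.
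\end{proof}

\subsection{Moments for weak noise}
For Theorem~\ref{thm:low}, a moment bound replaces the pathwise weight.

\begin{proposition}\label{prop:moment}
If $\rho^2\le c_\beta\lambda$ with $c_\beta\le1$ small enough, then
\[
 \mathsf X_\xi(t'):=\sup_{t\ge t'}e^{c_1\fm_\xi(t',t]}\|\mathsf S_\xi(t,t')\|
 \quad\text{satisfies}\quad\E[\mathsf X_\xi(\tau)^3\mid\cF_\tau]\lesssim1 .
\]
\end{proposition}

\begin{proof}
The case $h=0$ is trivial, and Lemma~\ref{lem:cells} covers $k=0$ and the passive component. For $k\ne0$, let $M^0,V^0$ denote $M,V$ with $D$ replaced by $0$. If $h\le A$, then $D\le\lambda Ah/|k|\le h$. If $h\ge A$, then $M,M^0\le2$. Hence $M\asymp M^0$.

Consider a wave starting at time $\tau$ from a fixed basis vector, and put $G=e-2\mathfrak cx$ with the unfrozen $\mathfrak c$. The first two $n$-derivatives of $\mathfrak c$ and $\log M^0$ are $O(h^{-1})$ and $O(h^{-2})$, and $|\partial_n\mathfrak c|\le V^0$. It\^o's formula, \eqref{eq:sym} and \eqref{eq:drift} give
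\[
 \dd\log(M^0\sqrt G)\le\big(-\tfrac34\nu r^2+C|k|V^0+C\rho^2\big)\dd t+O(\rho)\,\dd W .
\]
Let $\Phi$ be a bounded primitive of $V^0$ in $n$. Since $V^0\lesssim h^{-1}$ and $|\partial_nV^0|\lesssim h^{-2}$,
\[
 |k|V^0\dd t=-\operatorname{sgn}(k)\,\dd\Phi(n)+O(\rho^2)\,\dd t+O(\rho)\,\dd W .
\]
By the exponential martingale inequality, the supremum of $\int_\tau^tO(\rho)\dd W-C'\rho^2(t-\tau)$ exceeds $x$ with conditional probability at most $e^{-7x}$, if $C'$ is large. For small $c_\beta$ we conclude that
\[
 \|\mathsf S(t,\tau)\|\le Y\exp\Big(c_1\lambda(t-\tau)-\frac34\int_\tau^t\nu r^2\Big),\qquad\E[Y^6\mid\cF_\tau]\lesssim1 .
\]
Thus $\mathsf X(\tau)\le Y\sup_{t\ge\tau}e^{\Xi(t)-\Xi(\tau)}$. Lemma~\ref{lem:cells} and Cauchy--Schwarz complete the proof.
\end{proof}

\section{A normal form for vertical transport}\label{sec:nf}

We write $\int_m$ for integration over $\xi_1+\dots+\xi_m=\xi$. Put $F_m=\prod_{i\le m}|f_i|$ and $H=\sum_{i\le m}h_i$. The following statement holds for each path.

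\begin{proposition}\label{prop:nf}
Let $f$ solve \eqref{eq:amp}. There is a right-continuous function $B$, depending only on $f(t)$ and on the path up to time $t$, such that $g=f+B$ satisfies $\dd g=(L-\nu r^2)g\,\dd t+\dd\cR$, where
\begin{align}
 |B|&\lesssim\sum_{m=2}^3\nu^{1-m/2}\int_mr_\nu F_m,\label{eq:B}\\
 |\dd\cR|&\lesssim\sum_{m=2}^4\nu^{1-m/2}\int_mF_m
 \Big[(H+r_\nu\,\nu r^2)\,\dd t+H\mathbf 1_{H\le C\nu^{-1/2}}\,\dd N\Big].\label{eq:R}
\end{align}
\end{proposition}

\begin{proof}
We call a term \emph{admissible} if it obeys \eqref{eq:R}. Let $\Theta=\theta/\beta$ and $\tilde U=\tilde Ef$. Between freezing times,
\begin{equation}\label{eq:dt}
 \partial_t\Theta=\su-\nu r^2\Theta+\beta^{-1}\cN^\theta,\qquad
 \partial_t\tilde U=-\nu r^2\tilde U+\tilde ELf+\tilde EE^*\cN ,
\end{equation}
where $\cN^\theta$ is the temperature component of $\cN$.

We first isolate the vertical transport. We have $\widehat{u^\sh}(\xi_1)\cdot\xi_2(t)=\tilde n_2\su_1+O(h_2|f_1|)$. Since $r_2\le r+r_1$,
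\[
 |\tilde n_2\su_1|\lesssim r_2\frac{h_1}{r_1}|f_1|\lesssim(\min\{r,r_2\}+h_1)|f_1| .
\]
Also, $|E^*E_2-\tilde E^*\tilde E_2|\lesssim h/r+h_2/r_2$ by \eqref{eq:freeze}. Therefore
\begin{equation}\label{eq:vert}
 E^*\cN=-i\tilde E^*\int_2\tilde n_2\,\su_1\tilde U_2+O\Big(\int_2HF_2\Big).
\end{equation}

Fix a smooth $\chi$ equal to $1$ on $[0,\frac1{20}]$ and to $0$ on $[\frac1{10},\infty)$. Write $\chi_{i|l}=\chi(\tilde r_i/\tilde r_l)$ and $\chi^\nu_l=\chi(\sqrt\nu\,\tilde r_l)$. A compound index such as $13$ refers to $\xi_1+\xi_3$. Where $\chi_{1|2}\ne1$, we have $|\tilde n_2\su_1|\lesssim h_1|f_1|$. Where $\chi_{1|2}\ne0$ and $\chi_2^\nu\ne1$, we have $r_2\asymp r\gtrsim\nu^{-1/2}$, and hence $r_2\lesssim r_\nu\,\nu r^2$. Up to admissible terms, $E^*\cN$ thus equals
\[
 \mathcal T=-i\tilde E^*\int_2\chi_{1|2}\chi_2^\nu\,\tilde n_2\,\su_1\tilde U_2 .
\]

We define $B=B_2+B_3$ by
\begin{gather*}
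 B_2=i\tilde E^*\int_2\chi_{1|2}\chi_2^\nu\,\tilde n_2\,\Theta_1\tilde U_2,\\
 B_3=-\frac12\tilde E^*\int_3q_0\,\Theta_1\Theta_2\tilde U_3,\qquad
 q_0=\chi_{1|3}\chi_{2|3}\chi_3^\nu\,\tilde n_3\tilde n .
\end{gather*}
On the support of the symbol of $B_m$, we have $r_i\lesssim r_m\asymp r\asymp r_\nu$ for all $i$. The symbol, including the matrix $\tilde E^*\tilde E_m$, is $O(r_\nu^{m-1})$. Its derivatives in the $\tilde n_i$ are $O(r_\nu^{m-2})$. This proves \eqref{eq:B}. It also shows that the jumps of $B$ are admissible, because the $\tilde n_i$ jump by $O(H)$.

Between freezing times the symbols are constant. We apply $\partial_t-L+\nu r^2$ to $B_m$ and use \eqref{eq:dt}. The following terms are admissible.
\begin{itemize}[leftmargin=*]
\item The viscous terms have kernel $O(r_\nu^{m-1}\nu r^2)$.
\item The terms with $L$ or $L_m$ have kernel $O(r_\nu^{m-1}(h/r+h_m/r_m))=O(r_\nu^{m-2}H)$.
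\item The terms of $B_3$ containing $\cN$ are quartic. By \eqref{eq:crude}, their kernel is $O(r_\nu^3)$, and $r_\nu^3\le\nu^{-1}r_\nu\,\nu r^2$.
\end{itemize}
The term of $B_2$ containing $\su_1$ equals $-\mathcal T$. In the terms of $B_2$ containing $\cN$, we insert \eqref{eq:vert}. Its error produces an admissible cubic term with kernel $O(r_\nu H)$. Finally, the two terms of $B_3$ containing $\su$ are equal by symmetry. What remains is
\begin{equation}\label{eq:cubic}
 \tilde E^*\int_3(q-q_0)\,\su_1\Theta_2\tilde U_3,\qquad
 q=\chi_{12|3}\chi_3^\nu\,\tilde n_2\tilde n_3+\chi_{2|13}\chi_{13}^\nu\,\tilde n_{13}\tilde n_3\tilde\Pi_{13}.
\end{equation}

We claim that
\begin{equation}\label{eq:cancel}
 |(q-q_0)\tilde\Pi_3|\lesssim r_\nu r_1 .
\end{equation}
Each of the three terms in $q-q_0$ vanishes unless $r\lesssim\nu^{-1/2}$. If $\tilde r_1\ge\tilde r/100$, then on the support of each term all input frequencies are $O(r_1)$. Each term also has a factor $\tilde n_3$, $\tilde n_{13}$ or $\tilde n$ that is $O(r)$. This proves \eqref{eq:cancel} in this case.

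If $\tilde r_1<\tilde r/100$, regard $q$ and $q_0$ as functions of the frozen vector $\tilde\xi_1\in\R^3$, with $\tilde\xi_2,\tilde\xi_3$ fixed. At $\tilde\xi_1=0$,
\[
 q\tilde\Pi_3=\chi_{2|3}\chi_3^\nu\,\tilde n_3(\tilde n_2+\tilde n_3)\tilde\Pi_3=q_0\tilde\Pi_3 .
\]
Along the segment from $0$ to $\tilde\xi_1$, the output frequency stays comparable to $r$. On the support of any of the three terms we then have $\tilde r_3\asymp\tilde r_{13}\asymp r\lesssim\nu^{-1/2}$ and $\tilde r_2\lesssim r$. The gradients in $\tilde\xi_1$ are therefore $O(r_\nu)$, and \eqref{eq:cancel} follows from the mean value theorem.

Since $\tilde U_3=\tilde\Pi_3\tilde U_3$ and $r_1|\su_1|\le h_1|f_1|$, the kernel in \eqref{eq:cubic} is $O(r_\nu H)$. This term is admissible as well.
\end{proof}

\section{Three-dimensional stability and sharpness}\label{sec:stab}

\subsection{Nonlinear product estimates}
Fix $T<\tau_*$. For a weight $\phi=\phi_\xi(t)$, define the following functions of $\xi$:
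\begin{gather*}
 [f]_\phi=\sup_{t\le T}\phi|f|_t+\int_{(0,T]}\phi|f|_t\,\dd\fm_\xi,\qquad
 Q_\phi=[B]_\phi+\int_{(0,T]}\phi M|\dd\cR| .
\end{gather*}
Suppose that, for some function $\mathsf Y$,
\begin{equation}\label{eq:wprop}
 \phi(t)\|\mathsf S(t,t')\|\le\mathsf Y(t')\,\phi(t')\,e^{-c_1\fm(t',t]/2}\qquad(t'\le t).
\end{equation}
The atoms of $\fm$ are at most $1$, so $\int_{[t',\infty)}e^{-c_1\fm(t',t]/2}\dd\fm(t)\lesssim1$. Duhamel's formula for $g$ then gives
\begin{equation}\label{eq:duhamel}
 [f]_\phi\lesssim Q_\phi+\int_{[0,T]}\mathsf Y\,\dd P,\qquad
 P(t)=\phi(0)|g(0)|_0+\int_{(0,t]}\phi M|\dd\cR| .
\end{equation}
Here $P$ has an atom at $0$, and $P(T)\le\phi(0)|f(0)|_0+Q_\phi$.

Let $h_{(2)}$ be the second largest of $h_1,\dots,h_m$. A pair of weights $\psi\le\phi$ is \emph{tame} if, for $2\le m\le4$ and $\xi=\sum\xi_i$,
\begin{equation}\label{eq:tame}
 \phi_\xi\av{h_{(2)}}\lesssim\sum_{i=1}^m\phi_{\xi_i}\prod_{l\ne i}\av{\xi_l}^{-2}\psi_{\xi_l}.
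\end{equation}
We put
\[
 X_\nz=\|[f]_\phi\|_{L^2(k\ne0)},\quad X_0=\|[f]_\phi\|_{L^2(k=0)},\quad X=X_\nz+X_0,\quad Y_0=\|[f]_\psi\|_{L^2(k=0)}.
\]

\begin{lemma}\label{lem:product}
If the pair is tame and $X\le\mu_*$, then
\[
 \|Q_\phi\|_{L^2(k\ne0)}\lesssim\frac{X_\nz X}{\mu_*},\qquad
 \|Q_\phi\|_{L^2(k=0)}\lesssim\frac{X_\nz^2}{\mu_*}+\frac{X_0Y_0}\mu .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:nf}, all time integrals in $Q_\phi$ are controlled by the measure
\[
 \dd\mathsf k=H\,\dd t+H\mathbf 1_{H\le C\nu^{-1/2}}\,\dd N+r_\nu\,\dd\fm_\xi .
\]
Let $\mu_\circ=\mu_*$ if some input is fast, and $\mu_\circ=\mu$ otherwise. We claim that
\begin{equation}\label{eq:kernel}
 Mr_\nu\lesssim\mu_\circ^{-1},\qquad
 M\,\dd\mathsf k\lesssim\mu_\circ^{-1}\av{h_{(2)}}\sum_i\dd\fm_{\xi_i}.
\end{equation}
The terms with $r_\nu$ follow from \eqref{eq:key} and $\mu_*\le3\sqrt\nu$. If $H\lesssim\nu^{-1/2}$, then $d_i\lesssim\bar d_i$. It therefore suffices to prove $\mu_\circ MH\lesssim\av{h_{(2)}}\sum d_i$. For $k\ne0$ we have $H\lesssim h\av{h_{(2)}}$, and \eqref{eq:key} applies. For $k=0$ we have $M=1$, $\mu h_i\lesssim d_i$ and $\nu^{2/3}h_i\le\lambda+d_i$. A fast input has rate at least $\lambda$, so the claim follows.

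We now distribute the weight by \eqref{eq:tame}. In each term of \eqref{eq:kernel}, we integrate the $i$th factor against $\fm_{\xi_i}$ and take the supremum in time of the others. The $m$-linear part of $Q_\phi$ is then at most $C\mu_\circ^{-1}\nu^{1-m/2}$ times convolutions of one factor $[f]_\phi$ and $m-1$ factors $\av\xi^{-2}[f]_\psi$. We apply Young's inequality, using $\av\xi^{-2}\in L^2_\xi$ and $\nu^{-1/2}X\le3$. A fast output has at least one fast input. An output with $k=0$ has either no fast input or at least two. This gives both bounds.
\end{proof}

Each weight used below is a continuous function of $t$ times a nonincreasing one. So the supremum in $[f]_\phi$ is continuous in $T$, and a jump of the integral is at most that supremum. By \eqref{eq:finite} and dominated convergence, $X_\nz$, $X_0$ and $Y_0$ are finite and right-continuous on $[0,\tau_*)$, and they \emph{at most double at a jump}. They also control $\|f\|_{L^1_\xi}$, so the solution continues as long as they stay bounded.

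\subsection{Physical damping and convergence}
We next derive (ii) from the weighted bounds.

\begin{lemma}\label{lem:damp}
Let $k\ne0$ and $\rho|W_t|\lesssim\av t$. Suppose that $\Upsilon\ge\av\xi$ satisfies $\av t\lesssim r+\Upsilon$ and $\min\{D,\av t\}\lesssim\Upsilon$. Then
\[
 \av t^{3/2}|\su|+\av t^{1/2}|\theta|\lesssim\big(\Upsilon\av\xi\av{\lambda t}\big)^{3/2}|f|_t .
\]
\end{lemma}

\begin{proof}
This is trivial if $\av t\le C'\Upsilon$. Otherwise, for large $C'$, we have $r\gtrsim\av t$ and $\hat h\lesssim\Upsilon$. Also $\hat r/A\le\lambda\hat r\lesssim\av\xi\av{\lambda t}$. Hence
\[
 \frac1M\lesssim\Big(\frac\Upsilon{\av t}\Big)^{1/2}\big(\av\xi\av{\lambda t}\big)^{3/2},\qquad\frac hr\lesssim\frac\Upsilon{\av t}.\qedhere
\]
\end{proof}

Suppose now that $\psi\ge\av\xi^se^{b\kappa t}$ and that, uniformly in $T$,
\begin{equation}\label{eq:goal}
 X_\nz\lesssim\alpha,\qquad Y_0\lesssim\delta,\qquad\|Q_\psi\|_{L^2(k=0)}\lesssim\delta_1+\delta^2/\mu .
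\end{equation}
Since $\int\nu r^2\psi^2|f|^2\dd t\lesssim[f]_\psi^2$, the first line of (i) follows. The second line follows from Duhamel's formula for $g$ at $h=0$, where $\mathsf S$ is the heat semigroup.

For $h=0$, only inputs with $h_1=h_2>0$ contribute to $\cN$, so $|\cN|\lesssim|\eta|e^{-2b\mu t}$. Thus $f(t,\xi)\to0$ for $\eta\ne0$. Dominated convergence with the majorant $[f]_\psi$ gives $U_{00}\to0$ in $H^s$. The other modes decay exponentially. This decay survives the factor $(1+t+\rho|W_t|)^s$ that converts to the physical $H^s$ norm. It therefore remains to prove \eqref{eq:goal} and to apply Lemma~\ref{lem:damp}.

\subsection{Full nonlinear stability}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s_0=2\sigma+10$, $s_1=s+\sigma+9$ and $b=c_1/(4s_1)$. We take
\[
 \phi=\Lambda_\xi^{s_1}\cV_{j(\xi)},\qquad\psi=\Lambda_\xi^{s_1-2}\cV_{j(\xi)} .
\]
For large $C_\zeta$, the event
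\[
 \mathcal K\le C_\zeta,\qquad|W_t|\le C_\zeta\av t^{2/3}\quad\text{for all }t\ge0
\]
has probability at least $1-\zeta$. We argue pathwise on this event, and constants may now depend on $\zeta$.

By \eqref{eq:prop}, Proposition~\ref{prop:weight}(a) and the choice of $b$, both weights satisfy \eqref{eq:wprop} with $\mathsf Y=C$. By Proposition~\ref{prop:weight}(c), $\phi\le C_T\av\xi^{s_1+\sigma}$ on bounded intervals, and $\phi(0)M(0)\lesssim\av\xi^{s+s_0}$.

At each time, order the inputs so that $\Lambda_1\ge\Lambda_2\ge\cdots$. The vector $a=j(\xi)-j(\xi_1)$ satisfies $\Lambda_a\lesssim\Lambda_2$. Hence
\begin{equation}\label{eq:mod}
 \Lambda_\xi\lesssim\Lambda_1,\qquad\cV_{j(\xi)}\lesssim\Lambda_2^\sigma\,\cV_{j(\xi_1)},\qquad\av{h_{(2)}}\lesssim\Lambda_2 .
\end{equation}
Since $s_1-4\ge\sigma+1$ and $\cV\ge1$, the pair $\psi\le\phi$ is tame, and so is the pair $\psi\le\psi$.

Let $Z=X/\mu_*+Y_0/\mu$, and suppose that $Z(T)\le c_0\le1$. Lemma~\ref{lem:product} and \eqref{eq:duhamel} give
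\[
 X_\nz\lesssim\alpha+c_0X_\nz,\qquad X_0\lesssim\eps_0+c_0X_\nz+c_0X_0 .
\]
For $Y_0$, we improve the contribution of fast inputs by using the two spare derivatives. If some input is fast, then $\av t\lesssim\lambda^{-1}\Lambda_1$, and so $r\lesssim\av t\Lambda_1\lesssim\lambda^{-1}\Lambda_1^2$. Moreover $H\lesssim\Lambda_1$, and the measure $\fm$ of the fast input dominates $\lambda(\dd t+\dd N)$. For $k=0$ we may therefore replace \eqref{eq:kernel} by
\[
 r_\nu\lesssim\lambda^{-1}\Lambda_1^2,\qquad\dd\mathsf k\lesssim\lambda^{-1}\Lambda_1^2\sum_i\dd\fm_{\xi_i}.
\]
By \eqref{eq:mod}, $\psi_\xi\Lambda_1^2\lesssim\phi_{\xi_1}\Lambda_2^\sigma$. The proof of Lemma~\ref{lem:product} now gives
\[
 \|Q_\psi\|_{L^2(k=0)}\lesssim\frac{X_\nz^2}\lambda+\frac{Y_0^2}\mu,\qquad
 Y_0\lesssim\eps_0+\frac{X_\nz^2}\lambda+c_0Y_0 .
\]

For small $c_0$, we conclude that \eqref{eq:goal} holds at time $T$ and that $X_0\lesssim\eps_0+\alpha$. Since $\mu_*^2\lesssim\lambda\mu$, condition \eqref{eq:small} gives $Z(T)\le Cc$. Also $Z(0)\le Cc$. Choose $c$ so that $Cc\le c_0/4$. As $Z$ is right-continuous and at most doubles at a jump, it never exceeds $c_0/4$. Thus $\tau_*=\infty$, and \eqref{eq:goal} holds for all $T$.

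Finally, $t\le r+|\eta|+C_\zeta|\ell|\av t^{2/3}$ for $k\ne0$. By Young's inequality, Lemma~\ref{lem:damp} applies with $\Upsilon=\av\xi^3$. Since $\phi\ge\av\xi^6e^{2b\lambda t}$ on the fast modes, the damping estimate follows.
\end{proof}

\subsection{Stability at low regularity}
\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $b=c_1/4$ and $\phi=\psi=\av\xi^se^{b\kappa t}$. This pair is tame because $s\ge3$. Condition \eqref{eq:wprop} holds with the process $\mathsf Y=\mathsf X$ of Proposition~\ref{prop:moment}. In the present range, $\mu_*\asymp\nu^{2/3}$ and $\alpha^2\le2c\nu^{4/3}$. Since $M\le2\sqrt r$ for $k\ne0$, the initial terms in \eqref{eq:duhamel} are controlled by $\alpha$ and $\eps_0$.

The process $P$ is adapted and nondecreasing. We claim that, for a bounded stopping time $\tau<\tau_*$ and each $\xi$,
\begin{equation}\label{eq:dual}
 \Big\|\int_{[0,\tau]}\mathsf X\,\dd P\Big\|_{L^2(\Prob)}\lesssim\|P(\tau)\|_{L^2(\Prob)} .
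\end{equation}
Let $F\ge0$ have norm $1$ in $L^2(\Prob)$. In $\E\int F\mathsf X\,\dd P$ we may replace $F\mathsf X$ by its optional projection \cite[Chapter~VI]{DM}. By H\"older's inequality and Proposition~\ref{prop:moment}, this projection is at most $C\sup_t\E[F^{3/2}\mid\cF_t]^{2/3}$. Doob's inequality in $L^{4/3}$ bounds the supremum in $L^2(\Prob)$. This proves \eqref{eq:dual} by duality.

We may assume $\delta>0$. For large $R$, let $\tau$ be the first time at which $X_\nz\ge R\alpha$ or $X_0\ge R^2\delta$. If $\alpha=0$, the fast modes vanish by uniqueness, and we drop the first condition. If $\tau_*<\infty$, then $\tau<\tau_*$. At the time $\tau\wedge T$ we have $X_\nz\le2R\alpha$ and $X_0\le2R^2\delta$. In particular $X\le\mu_*$ when $c$ is small in terms of $R$.

We integrate the square of \eqref{eq:dual} in $\xi$, and use \eqref{eq:duhamel} and Lemma~\ref{lem:product}. With norms in $L^2(\Prob)$ at the time $\tau\wedge T$,
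\begin{align*}
 \|X_\nz\|&\lesssim\alpha+\mu_*^{-1}(R\alpha+R^2\delta)\|X_\nz\|,\\
 \|X_0\|&\lesssim\eps_0+\nu^{-2/3}R\alpha\|X_\nz\|+\mu^{-1}R^2\delta\|X_0\| .
\end{align*}
The implicit constants do not depend on $R$ or $T$. For $c$ small in terms of $R$, we obtain $\|X_\nz\|\lesssim\alpha$ and $\|X_0\|\lesssim R\delta$. Chebyshev's inequality gives $\Prob(\tau<\infty)\le CR^{-2}$. We fix $R$ so that this is at most $\zeta/2$, and then fix $c$. On $\{\tau=\infty\}$ the solution is global, and \eqref{eq:goal} holds by Lemma~\ref{lem:product}.

By Brownian scaling, $\rho|W_t|\le C_\zeta\av{\lambda t}$ for all $t$, outside an event of probability $\zeta/2$. Lemma~\ref{lem:damp} then applies with $\Upsilon=\av\xi\av{\lambda t}$, because $\min\{D,\av t\}\le(\lambda h^2\av t)^{1/2}\lesssim\Upsilon$. Its cost $\av\xi^3\av{\lambda t}^3$ is at most $C\phi e^{-b\lambda t}$, which gives the damping estimate.
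\end{proof}

\subsection{Norm inflation above the threshold}\label{sec:sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\varphi_1$ real, supported in $[-1,1]$, with $\|\varphi_1\|_{L^2}=1$. Choose $\varphi_3$ equal to $y$ on $[-1,1]$. The solution has $u^2=\theta=0$ and
\[
 u^3=\eps e^{\nu t\partial_{yy}}\varphi_3,\qquad(u^1)^\sh=\eps\operatorname{Re}\big(G(t,Y)e^{iZ}\big),
\]
where $G$ solves the linear equation
\[
 \partial_tG+iu^3G=\nu\big[(\partial_Y-i\rho W_t)^2-1\big]G,\qquad G(0)=\varphi_1 .
\]
Indeed, this velocity and its two shear terms are divergence-free, and its only nonlinear term is $u^3\partial_zu^1e_x$. The solution is therefore global.

Let $R=c_2(\zeta\eps/\mu)^{1/3}$ with $c_2\le1$ small. If $R\le1$, the assertion holds at $t=0$. Otherwise put $T=R/\eps$, so that $\mu T\le1$. We compare $G$ with $G_1=\varphi_1e^{-i\eps tY}$. Since $\|u^3-\eps\varphi_3\|_\infty\lesssim\eps\nu t$, the residual of $G_1$ has $L^2$ norm at most $C\nu(R^2+\rho^2W_t^2)$ on $[0,T]$. The equation for $G$ contracts $L^2$, so
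\[
 \E\|G(T)-G_1(T)\|_{L^2}\lesssim\nu TR^2+\nu\rho^2T^2\lesssim\mu TR^2=c_2^3\zeta .
\]
For small $c_2$, this error is at most $1/2$ with probability at least $1-\zeta$. On that event, an integration by parts gives
\[
 \frac12\le\Big|\int_\R G(T,Y)\varphi_1(Y)e^{iRY}\dd Y\Big|\lesssim\frac{\|G(T)\|_{H^1}}R .
\]
Hence $\|\widetilde u_0^\sh(T)\|_{H^1}\gtrsim\eps R$.
\end{proof}

\end{document}
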